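# A short proof of the Broto–Levi–Oliver theorem on loop space homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Broto, Levi and Oliver showed that the loop space homology of a plus construction on the nerve of a small category is the homology of any "Ω-resolution", and that such resolutions exist. We give a short proof in two independent steps. An iterated mapping cone produces an Ω-resolution, and the classical argument for balancing Tor computes its homology. The first step needs a weaker hypothesis than the original theorem, and this weaker hypothesis is optimal.

## 1. Introduction

Let $R$ be a commutative ring and $\mathcal C$ a small connected category with a base object $c_0$. Put $X=|\mathcal C|$. Let $\pi$ be a group, regarded as a category with one object. Let $\theta\colon\mathcal C\to\pi$ be a functor inducing a surjection $\pi_1(X,c_0)\to\pi$, with kernel $H$.

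An *$R\mathcal C$-module* is a covariant functor from $\mathcal C$ to $R$-modules. Composition with $\theta$ is a functor $\theta^*$ from $R\pi$-modules to $R\mathcal C$-modules. Its left adjoint $\theta_*$ is left Kan extension. We call an $R\mathcal C$-module *inflated* if it is isomorphic to some $\theta^*N$.

Following [BLO], an *Ω-resolution* is a chain complex of $R\mathcal C$-modules
$$\cdots\to P_1\to P_0\xrightarrow{\ \varepsilon\ }\theta^*(R\pi)\to0$$
with the following properties.

- **(Ω1)** Each $P_n$ is projective.
- **(Ω2)** The complex becomes exact on applying $\theta_*$.
- **(Ω3)** Each $H_n(P)$ is inflated, and $\varepsilon$ induces $H_0(P)\cong\theta^*(R\pi)$.

Here $P$ denotes the unaugmented complex.

A *plus construction* is a map $\kappa\colon X\to Y$ to a connected CW complex such that $\pi_1(\kappa)$ is onto with kernel $H$, and $H_*(\kappa;N)$ is an isomorphism for every $R\pi$-module $N$. The group $H$ is *$R$-perfect* if $H^{\rm ab}\otimes R=0$. It is *strongly $R$-perfect* if also $\operatorname{Tor}(H^{\rm ab},R)=0$.

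**Theorem A** ([BLO, Theorem A]). *Suppose that $\operatorname{char}R\ne0$ and $H$ is $R$-perfect, or that $\operatorname{char}R=0$ and $H$ is strongly $R$-perfect. Then an Ω-resolution exists, and $H_*(P)\cong H_*(\Omega Y;R)$ for every Ω-resolution $P$ and every plus construction $X\to Y$.*

We prove the following two statements, which together contain Theorem A.

**Theorem 1.** *If $H$ is $R$-perfect, then an Ω-resolution exists.*

**Theorem 2.** *For every Ω-resolution $P$ and every plus construction $X\to Y$, there are isomorphisms of $R\mathcal C$-modules*
$$H_n(P)\cong\theta^*H_n(\Omega Y;R)\qquad(n\ge0),$$
*where $\pi=\pi_1Y$ acts on $H_n(\Omega Y;R)$ by appending loops.*

### Previous work

Benson [B] proved the case in which $\mathcal C$ is a finite group $G$, $R$ is a field of characteristic $p$, and $Y=BG^\wedge_p$. Chuang and Lazarev [CL] recast and extended his result using localization of differential graded algebras, for such fields and for $\pi$ a finite $p$-group. Carrión Santiago and Scherer [CS] made the plus construction functorial.

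The only proof of the full Theorem A known to me is that of [BLO]. It has four stages, numbered here as in the arXiv version.

1. The adjunction is analysed by computing colimits over comma categories (Proposition 3.1, Lemmas 3.4 and 3.11).
2. A plus construction is built, by cases on the characteristic of $R$ (Lemmas A.2 and A.3, Proposition A.5).
3. A complex obtained from its path fibration is shown to be an Ω-resolution, by passing to a covering category (Lemma 4.1, Proposition 4.3).
4. Any two Ω-resolutions are shown to be homotopy equivalent, by inductively constructing and correcting chain maps and homotopies (Proposition 1.7).

### What is new

Our proof does not use stages 2 and 4, and stage 1 reduces to a remark about local systems. Existence comes from one algebraic induction, with no case distinction. The homology is read off from one double complex, so no two resolutions are ever compared. Of stage 3 we keep the geometric complex, with the opposite variance. The two facts we need about it are proved in Lemma 4, without covering categories.

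Theorem 1 is also stronger than the existence statement of [BLO], since strong perfectness is not required. Its hypothesis is necessary by [BLO, Proposition 3.15(b)]. Its proof gives the more general existence result asked for in [BLO, Remark 2.17]; see the end of §3.

Several ideas are borrowed. The induction in §3 is an additive version of Dror's acyclic tower [D]. Lemma 3 is modelled on a standard fact about ring epimorphisms [S, Chapter 4]. A double complex like ours, for a group and a field, is used for calculations in [BLO, Lemma 5.18]. Our observation is that such a complex proves the main theorem itself.

The whole proof of Theorem A is in §§2–4, and it uses no result of [BLO]. Besides textbook homological algebra [W], it uses only the description of the fundamental groupoid of a nerve and the Serre spectral sequence. Section 5 gives short proofs of two accompanying statements of [BLO] that our argument does not need.

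## 2. Inflated modules

We compose paths in the same order as morphisms. The fundamental groupoid of $X$, on its set of vertices, is obtained from $\mathcal C$ by inverting all morphisms [Q, §1]. So the $R\mathcal C$-modules that invert all morphisms are the local systems on $X$. Evaluation at $c_0$ is an equivalence from these to $R[\pi_1X]$-modules, and it takes $\theta^*N$ to $N$, with $\pi_1X$ acting through its quotient $\pi$. Therefore:

> The exact functor $\theta^*$ is fully faithful, and the inflated modules are the local systems on which $H$ acts trivially.

It follows formally that the counit $\theta_*\theta^*N\to N$ is an isomorphism, that $\theta_*$ is right exact, and that $\theta_*$ preserves projectives. In particular, if $P$ is an Ω-resolution, then $\theta_*P$ is a projective resolution of $R\pi$.

A *right* $R\mathcal C$-module is a contravariant functor. For a right module $L$ and a left module $M$, put
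$$L\otimes_{\mathcal C}M=\Big(\bigoplus_c L(c)\otimes_RM(c)\Big)\Big/\big(xf\otimes m-x\otimes fm\big).$$
Tensoring with the free module $R\mathcal C(-,c)$ or $R\mathcal C(c,-)$ is evaluation at $c$. Hence tensoring with a projective module, on either side, is exact. The usual formula $\theta_*M=\theta^*(R\pi)\otimes_{\mathcal C}M$ for Kan extension gives
$$\theta^*V\otimes_{\mathcal C}M\cong V\otimes_{R\pi}\theta_*M \tag{1}$$
naturally in $M$ and in the right $R\pi$-module $V$.

## 3. Existence

In this section $H$ is $R$-perfect.

**Lemma 3.** *For every $R\pi$-module $N$, we have $(L_1\theta_*)(\theta^*N)=0$.*

*Proof.* First let $0\to M'\to M\to M''\to0$ be exact, with $M'$ and $M''$ inflated. Then $M$ is a local system by the five lemma. The map $h\mapsto h-1$ is a homomorphism from $H$ to the $R$-module $\operatorname{Hom}_R(M''(c_0),M'(c_0))$, so it factors through $H^{\rm ab}\otimes R=0$. Thus $M$ is inflated.

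Now choose an exact sequence $0\to K\to F\to\theta^*N\to0$ with $F$ projective, and push it out along the unit $K\to\theta^*\theta_*K$. The pushout is an extension of $\theta^*N$ by $\theta^*\theta_*K$. It therefore has the form $\theta^*N'$, where $N'$ contains $\theta_*K$. By adjunction, this inclusion factors as $\theta_*K\to\theta_*F\to N'$. So the kernel of $\theta_*K\to\theta_*F$, which is $(L_1\theta_*)(\theta^*N)$, is zero. ∎

**Proof of Theorem 1.** Call a nonnegatively graded complex $P$ of projective $R\mathcal C$-modules an *$n$-stage* if

- $H_0(P)\cong\theta^*(R\pi)$, every $H_i(P)$ is inflated, and $H_i(P)=0$ for $i>n$;
- $H_i(\theta_*P)=0$ for $1\le i\le n+1$.

Right exactness of $\theta_*$ then gives $H_0(\theta_*P)\cong R\pi$. By Lemma 3, a projective resolution of $\theta^*(R\pi)$ is a $0$-stage.

Let $P$ be an $(n-1)$-stage, where $n\ge1$. We obtain an $n$-stage by killing
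$$N=H_{n+1}(\theta_*P).$$
We write $[k]$ for a shift upwards by $k$ degrees.

The sequence $\theta_*P_{n+1}\to\cdots\to\theta_*P_0\to R\pi\to0$ is exact and consists of projectives, so it splits. The cycles in $\theta_*P_{n+1}$ are therefore a direct summand. Projection onto them gives a chain map $\theta_*P\to N[n+1]$ that induces the identity on $H_{n+1}$.

Let $Q\to\theta^*N$ be a projective resolution. Since $P$ consists of projectives, the adjoint map $P\to\theta^*N[n+1]$ lifts, degree by degree, to a chain map $f\colon P\to Q[n+1]$. By construction, $\theta_*f$ induces an isomorphism $H_{n+1}(\theta_*P)\to H_0(\theta_*Q)=N$.

Put $P'=\operatorname{Cone}(f)[-1]$. There is a degreewise split exact sequence
$$0\to Q[n]\to P'\to P\to0. \tag{2}$$
The homology of $P$ vanishes in degrees $\ge n$, and that of $Q[n]$ is $\theta^*N$ in degree $n$. Hence $H_n(P')\cong\theta^*N$, and $H_i(P')\cong H_i(P)$ for $i\ne n$.

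Applying $\theta_*$ to (2) gives $H_i(\theta_*P')\cong H_i(\theta_*P)$ for $i<n$, together with an exact sequence
$$H_1(\theta_*Q)\to H_{n+1}(\theta_*P')\to H_{n+1}(\theta_*P)\xrightarrow{\ \cong\ }H_0(\theta_*Q)\to H_n(\theta_*P')\to H_n(\theta_*P).$$
The first term is zero by Lemma 3, and the last is zero because $P$ is an $(n-1)$-stage. So $H_{n+1}(\theta_*P')=H_n(\theta_*P')=0$, and $P'$ is an $n$-stage.

We obtain a tower $\cdots\to P^{(1)}\to P^{(0)}$ in which $P^{(n)}$ is an $n$-stage and $P^{(n)}\to P^{(n-1)}$ is an isomorphism in degrees $<n$. Its inverse limit agrees with $P^{(n)}$ in degrees $\le n$, for every $n$. It therefore satisfies (Ω1)–(Ω3). ∎

**Remark.** Apart from the first paragraph of the proof of Lemma 3, this argument is formal. It applies to any exact, fully faithful functor $\theta^*\colon\mathcal B\to\mathcal A$ of abelian categories with a left adjoint, provided that $\mathcal A$ has enough projectives and the essential image of $\theta^*$ is closed under extensions. Any projective object of $\mathcal B$ may replace $R\pi$. This removes the hypothesis "closed under subobjects" from [BLO, Proposition 2.15], which is the hypothesis that prevents that proposition from being used for Theorem A.

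## 4. The homology of an Ω-resolution

Let $\kappa\colon X\to Y$ be a plus construction. Put $y_0=\kappa(c_0)$ and identify $\pi_1(Y,y_0)$ with $\pi$. Let $\Lambda$ be the contractible space of paths in $Y$ ending at $y_0$. The starting point defines a fibration $p\colon\Lambda\to Y$ with $p^{-1}(y_0)=\Omega Y$.

For a simplicial set $B$ with a map to $\operatorname{Sing}Y$, let $\widehat B\to B$ be the pullback of the Kan fibration $\operatorname{Sing}p$. For each $R$-module $W$ there is a Serre spectral sequence [GZ, Appendix II], natural in $B$:
$$E^2_{ij}=H_i\big(B;\mathcal H_j^W\big)\ \Longrightarrow\ H_{i+j}(\widehat B;W). \tag{3}$$
Here $\mathcal H^W_j$ is the local system $y\mapsto H_j(p^{-1}(y);W)$ on $Y$, pulled back to $B$.

We apply this to the nerves in the sequence
$$\mathcal N(c{\downarrow}\mathcal C)\to\mathcal N\mathcal C\to\operatorname{Sing}Y,$$
where $c{\downarrow}\mathcal C$ is the category of objects under $c$ and the second map is adjoint to $\kappa$. Using unnormalized chains, put
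$$E=\widehat{\mathcal N\mathcal C},\qquad D(c)=C_*\big(\widehat{\mathcal N(c{\downarrow}\mathcal C)};R\big).$$
Then $D$ is a complex of right $R\mathcal C$-modules.

Each $n$-simplex $e$ of $E$ lies over a chain $e_0\to\cdots\to e_n$ in $\mathcal C$. A basis element of $D_n(c)$ is such a simplex together with a morphism $c\to e_0$. Thus
$$D_n=\bigoplus_{e\in E_n}R\mathcal C(-,e_0),\qquad D_n\otimes_{\mathcal C}M=\bigoplus_{e\in E_n}M(e_0).$$
So each $D_n$ is projective. The differential of $D\otimes_{\mathcal C}M$ is the alternating sum of the faces, with the zeroth face applying $M(e_0\to e_1)$. If $M$ is a local system, this is the usual chain complex of $E$ with coefficients in $M$.

**Lemma 4.**

*(a) $H_j(D)\cong\theta^*V_j$ for a right $R\pi$-module $V_j$ whose underlying $R$-module is $H_j(\Omega Y;R)$.*

*(b) If $M$ is inflated, the homology of $D\otimes_{\mathcal C}M$ is $M(c_0)$, concentrated in degree $0$.*

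*Proof.* (a) The category $c{\downarrow}\mathcal C$ has the initial object $\mathrm{id}_c$, so its nerve is contractible. Hence (3) identifies $H_j(D(c))$ with $H_0(\mathcal N(c{\downarrow}\mathcal C);\mathcal H^R_j)$. The vertex $\mathrm{id}_c$ identifies this in turn with $\mathcal H_j^R(\kappa(c))$.

A morphism $f\colon c\to d$ sends the vertex $\mathrm{id}_d$ of $\mathcal N(d{\downarrow}\mathcal C)$ to the vertex $f$ of $\mathcal N(c{\downarrow}\mathcal C)$. The edge from $\mathrm{id}_c$ to this vertex lies over $f$. So $f$ acts on $H_j(D)$ by the inverse of transport along $\kappa(f)$. Thus $H_j(D)$ is the local system $\kappa^*\mathcal H_j^R$, made contravariant by taking inverses. The group $H=\ker\pi_1(\kappa)$ acts trivially on it, and its value at $c_0$ is $H_j(\Omega Y;R)$. Now apply §2.

(b) Since $H$ acts trivially, $M$ is the pullback of a local system on $Y$. Transport along the paths in $\Lambda$ identifies the pullback of that system to $\Lambda$, and hence to $E$, with the constant system $W=M(c_0)$. Thus $H_*(D\otimes_{\mathcal C}M)\cong H_*(E;W)$.

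By the definition of a plus construction, the map $\mathcal N\mathcal C\to\operatorname{Sing}Y$ induces an isomorphism on the $E^2$-terms of (3). Hence $H_*(E;W)\cong H_*(\Lambda;W)$, which is $W$ concentrated in degree $0$. ∎

**Proof of Theorem 2.** Let $P$ be any Ω-resolution. Consider the two spectral sequences of the first-quadrant double complex $D\otimes_{\mathcal C}P$.

First take homology in the direction of $P$. Since $D$ consists of projectives, (Ω3) and Lemma 4(b) give the second page
$$H_i\big(D\otimes_{\mathcal C}H_j(P)\big)\cong\begin{cases}H_j(P)(c_0)&i=0,\\0&i>0.\end{cases}$$

Now start instead in the direction of $D$. Since $P$ consists of projectives, Lemma 4(a), formula (1) and (Ω2) give the second page
$$H_i\big(H_j(D)\otimes_{\mathcal C}P\big)\cong H_i\big(V_j\otimes_{R\pi}\theta_*P\big)=\operatorname{Tor}^{R\pi}_i(V_j,R\pi)=\begin{cases}V_j&i=0,\\0&i>0.\end{cases}$$

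Both spectral sequences collapse, so
$$H_n(P)(c_0)\cong H_n\big(\operatorname{Tot}(D\otimes_{\mathcal C}P)\big)\cong H_n(\Omega Y;R). \tag{4}$$

It remains to compare the actions of $\pi$. Appending a loop $g$ at $y_0$ is a self-map of $\Lambda$ over $Y$. It therefore acts on $D$ and on both spectral sequences. On the right of (4), this is the action named in the theorem. On the left, the identification in Lemma 4(b) is transport along a path to $y_0$, and appending $g$ composes this transport with the action of $g$. So (4) is $R\pi$-linear. Since $H_n(P)$ is inflated, it follows that $H_n(P)\cong\theta^*H_n(\Omega Y;R)$. ∎

This completes the proof of Theorem A.

## 5. Two complements

The detailed form of Theorem A, [BLO, Theorem 4.5], also records that a plus construction exists. The abstract of [BLO] adds that Ω-resolutions are unique up to chain homotopy. Neither fact was used above. We prove both for completeness.

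**Proposition 5.** *Under the hypotheses of Theorem A, a plus construction exists.*

*Proof.* As in [BLO], we follow Quillen's cell attachment. Attach $2$-cells to $X$ along generators of $H$, obtaining $X'$ with $\pi_1X'=\pi$. Let $\widetilde X'$ be its universal cover and $\widetilde X$ the preimage of $X$. Then $F=H_2(\widetilde X',\widetilde X;\mathbb Z)$ is a free $\mathbb Z\pi$-module, with a basis $(b_i)$ given by the new cells. Put $A=H^{\rm ab}$. The homology sequence of the pair and the Hurewicz theorem give an exact sequence
$$\pi_2X'\xrightarrow{\ \phi\ }F\to A\to0.$$

It suffices to find $b_i'\in\operatorname{im}\phi$ that form an $R\pi$-basis of $F\otimes R$. Indeed, attach $3$-cells along preimages of the $b_i'$ to obtain $Y$. The cellular complex $C_*(\widetilde Y,\widetilde X;R)$ then consists of a single isomorphism of $R\pi$-modules, from degree $3$ to degree $2$. So $H_*(Y,X;N)=0$ for every $R\pi$-module $N$.

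Suppose $\operatorname{char}R=m>0$. The ring $\mathbb Z/m$ is self-injective, so it is an additive direct summand of $R$. Hence $A/mA$ is a summand of $A\otimes R=0$, and we can take $b_i'\equiv b_i \pmod{mF}$.

Suppose $\operatorname{char}R=0$. Since $R\otimes\mathbb Q\ne0$ and $A\otimes R=0$, the group $A$ is torsion. Let $\ell$ be a prime with $\mathbb Z/\ell\subseteq A$. As $\operatorname{Tor}$ over $\mathbb Z$ is left exact, $\operatorname{Tor}(\mathbb Z/\ell,R)=0$, so multiplication by $\ell$ is injective on $R$. The resulting exact sequence
$$\operatorname{Tor}(A,R)\to\operatorname{Tor}(A,R/\ell)\to A\otimes R$$
shows that $\operatorname{Tor}(A,R/\ell)=0$. Its subgroup $\operatorname{Tor}(\mathbb Z/\ell,R/\ell)=R/\ell$ is then zero, so $\ell$ is a unit in $R$. Therefore the order $m_i$ of the image of $b_i$ in $A$ is a unit in $R$, and we can take $b_i'=m_ib_i$. ∎

**Proposition 6.** *Any two Ω-resolutions $P$ and $P'$ are chain homotopy equivalent.*

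*Proof.* Place $F=R\mathcal C(c_0,-)$ in degree $0$. An element of $P_0(c_0)$ with augmentation $1$ defines a map $F\to P$. Let $K$ be its cone. By (Ω2), $\theta_*K$ is an acyclic, bounded below complex of projectives, so it is contractible. Hence the complex $\operatorname{Hom}(K,\theta^*N)=\operatorname{Hom}(\theta_*K,N)$ is acyclic for every $N$.

Let $T_n$ be the quotient complex $P'_n/\partial P'_{n+1}\to P'_{n-1}\to\cdots\to P'_0$ of $P'$. The functor $\operatorname{Hom}(K,-)$ is exact and preserves quasi-isomorphisms. So (Ω3) and induction on $n$ show that each $\operatorname{Hom}(K,T_n)$ is acyclic. These complexes form a tower of surjections, so their limit $\operatorname{Hom}(K,P')$ is acyclic too.

On homotopy classes of chain maps this gives
$$[P,P']\cong[F,P']=H_0(P')(c_0)=R\pi.$$
Thus exactly one homotopy class $P\to P'$ preserves the element $1\in H_0(-)(c_0)$. The same holds for the pairs $(P',P)$, $(P,P)$ and $(P',P')$, so this class is invertible. ∎

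## References

- **[B]** D. Benson, *An algebraic model for chains on $\Omega BG^\wedge_p$*, Trans. Amer. Math. Soc. 361 (2009), 2225–2242.
- **[BLO]** C. Broto, R. Levi and B. Oliver, *Loop space homology of a small category*, Ann. K-Theory 6 (2021), no. 3; arXiv:1807.02353.
- **[CS]** G. Carrión Santiago and J. Scherer, *Relative plus constructions*, arXiv:2302.06892.
- **[CL]** J. Chuang and A. Lazarev, *Homological epimorphisms, homotopy epimorphisms and acyclic maps*, arXiv:1908.11283.
- **[D]** E. Dror, *Acyclic spaces*, Topology 11 (1972), 339–348.
- **[GZ]** P. Gabriel and M. Zisman, *Calculus of Fractions and Homotopy Theory*, Springer, 1967.
- **[Q]** D. Quillen, *Higher algebraic K-theory I*, Lecture Notes in Math. 341, Springer, 1973, 85–147.
- **[S]** A. H. Schofield, *Representations of Rings over Skew Fields*, Cambridge University Press, 1985.
- **[W]** C. Weibel, *An Introduction to Homological Algebra*, Cambridge University Press, 1994.
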